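# Martin's exact double average from theta series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of K. Martin's exact formula for the double average of central values $L(\frac12,\pi_K\otimes\chi)$, for all the base fields, levels and Hecke weights in his theorem. We quote no central value formula, and we use no relative trace formula, test vector theorem or $\varepsilon$-factor criterion. The proof pairs one theta series with a newform in two ways. We also correct one local oldform weight in the original statement, and show by an example that the correction is necessary.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a totally real field of degree $d$ and class number one, with integers $\mathfrak o$ and adeles $\mathbb A$. Let $B/F$ be a totally definite quaternion algebra with reduced norm $\nu$. Let $K\subset B$ be a quadratic extension of $F$, with quadratic character $\eta$, class number $h_K$ and $u_K=[\mathfrak o_K^\times:\mathfrak o^\times]$. Write $D_F,D_K$ for the absolute values of the discriminants over $\mathbb Q$.

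At a finite place $v$, the symbols $\mathfrak p,\varpi,q$ have their usual meanings. If $B_v$ is division, $\mathfrak P$ is the maximal ideal of its maximal order. All $L$-functions, including the zeta function $\zeta$ of $F$, are completed. We write $\boldsymbol\pi=3.14\ldots$.

Let $\mathcal O\supset\mathfrak o_K$ be an order of $B$ of level $\mathfrak N=\mathfrak N_1\mathfrak N_2\mathfrak M$. With $r=\operatorname{ord}_v\mathfrak N$, we assume that each finite place is of one of the following types.

* $v\nmid\mathfrak N$, and $\mathcal O_v\simeq M_2(\mathfrak o_v)$.
* $v\mid\mathfrak M$, $r=1$, $K_v$ is split, and $\mathcal O_v$ is an Eichler order of level $\mathfrak p$.
* $v\mid\mathfrak N_1\mathfrak N_2$, $B_v$ is division, and $\mathcal O_v=\mathfrak o_{K,v}+\mathfrak P^{r-1}$. Either $K_v$ is unramified and $r$ is odd, or $K_v$ is ramified and $r\le2$. The places with $r=2$ make up $\mathfrak N_2$.

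In the language of [M], $\mathcal O$ is a special order of nice level type and $K$ is admissible.

Let $x_1,\dots,x_n$ represent $\mathrm{Cl}(\mathcal O)=B^\times\backslash\hat B^\times/\hat{\mathcal O}^\times$. Put $w_i=[B^\times\cap x_i\hat{\mathcal O}^\times x_i^{-1}:\mathfrak o^\times]$ and $m(\mathcal O)=\sum 1/w_i$. Let $h_i$ be the number of classes in $\mathrm{Cl}(K)$ that map to $x_i$.

Let $\mathfrak m$ be an integral ideal prime to the places where $\mathcal O$ is not maximal. The Hecke operator on functions on $\mathrm{Cl}(\mathcal O)$ is $T_{\mathfrak m}\varphi(x)=\sum_\beta\varphi(x\beta)$, summed over the $\deg T_{\mathfrak m}$ integral right ideals $\beta\hat{\mathcal O}$ of norm $\mathfrak m$. Its matrix is the Brandt matrix $(a_{ij}(\mathfrak m))$. Put $\mathrm{Cl}^+=F^\times\backslash\mathbb A^\times/\nu(\hat{\mathcal O}^\times)F_\infty^+$. Let $\delta^+(\mathfrak m)$ be $1$ if $\mathfrak m$ is trivial in $\mathrm{Cl}^+$, and $0$ otherwise.

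For a character $\chi$ of $\mathrm{Cl}(K)$, let $\mathcal F(\mathfrak N;\chi)$ be the set of holomorphic cuspidal representations $\pi$ of $\mathrm{PGL}_2(\mathbb A)$ of parallel weight 2 such that:

* the conductor of $\pi$ divides $\mathfrak N$ and has odd exponent at each $v\mid\mathfrak N_1$;
* $\pi$ has a Jacquet–Langlands transfer $\sigma$ to $B^\times$, and $\operatorname{Hom}_{\mathbb A_K^\times}(\sigma,\chi)\ne0$.

Write $\lambda_{\mathfrak m}(\pi)$ for the Fourier coefficients of the normalized newform of $\pi$. Put

$$\mathcal L(\pi,\chi)=\frac{L(\frac12,\pi_K\otimes\chi)}{L(1,\pi,\mathrm{Ad})},\qquad 
C(K;\mathfrak N)=2^{\#\{v\mid\mathfrak N\text{ ramified in }K\}}\,\frac{u_K^2\sqrt{D_K}}{2D_F^{2}}\prod_{v\mid\mathfrak N_2}\frac1{1+q^{-1}}.$$

Let $\Lambda(\pi,\chi)=\prod\Lambda_v$, the product being over the $v\mid\mathfrak M$ at which $\pi$ is unramified, where

$$\Lambda_v=\frac{2q\,(q+1-\lambda_{\mathfrak p}\operatorname{Re}z)}{(q+1)^2-\lambda_{\mathfrak p}^2}.\tag{1}$$

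Here $z$ is the value of $\chi$ at either prime of $K$ above $\mathfrak p$.

**Theorem 1** ([M, Theorem 5.5], with the weight (1)).

$$C(K;\mathfrak N)\sum_\chi\sum_{\pi\in\mathcal F(\mathfrak N;\chi)}\lambda_{\mathfrak m}(\pi)\Lambda(\pi,\chi)\mathcal L(\pi,\chi)
=\mathrm N(\mathfrak N)\,h_K\Big(\sum_iw_ih_ia_{ii}(\mathfrak m)-\delta^+(\mathfrak m)\deg T_{\mathfrak m}\frac{h_K|\mathrm{Cl}^+|}{m(\mathcal O)}\Big).$$

The weight (1) agrees with the one printed in [M] when $z=\pm1$. Otherwise the printed weight is too small, and the printed theorem can fail. Section 5 gives an example, and also the classical form of the theorem over $\mathbb Q$.

### 1.2. Previous proofs and what is new

Exact averages over $\pi$ alone are due to Michel–Ramakrishnan [MR] and Feigon–Whitehouse [FW]. The only proof of the general double average that I know is Martin's. It begins with an elementary Parseval identity, which we keep. The hard part is the passage from periods to $L$-values. For this Martin uses:

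* the central value formula of Martin–Whitehouse [MW], which rests on Jacquet's relative trace formula;
* local spectral distributions of oldforms, following [FMP];
* the Tunnell–Saito dichotomy;
* his theory of quaternionic newforms and oldforms [M2].

One could substitute the explicit formula of Cai–Shu–Tian [CST]. That formula rests in turn on Waldspurger's theorem [W], the Tunnell–Saito theorem and a theory of test vectors.

The proof below uses none of these results. What the average requires is the squared length of the projection of one vector to the $\pi$-eigenspace. As in Gross's work at prime level [G], this length is the coefficient of the newform in one of Eichler's theta series. So we never need to select a quaternionic eigenform, count such forms, or normalize a theta lift. We compute the coefficient by Rankin's unfolding, using the Siegel–Weil formula for *binary* forms.

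That use of Siegel–Weil is Waldspurger's seesaw, which was made explicit in other settings by Popa [P] and Xue [X]. The resulting identity, Proposition 2, is also known [MW, CST]. What is new is the short complete route to Theorem 1, and the corrected weight. In particular, two short local calculations cover all the places dividing the level, including dyadic places and places ramified in $K$.

### 1.3. Background used

We use the Jacquet–Langlands correspondence with strong multiplicity one [JL], newform theory [C], and the class number formula

$$L(1,\eta)=\frac{2^{d-1}h_K\sqrt{D_F}}{u_K\sqrt{D_K}}.\tag{2}$$

We also use two standard local facts.

**(A)** [BH, §56] Let $B_v$ be division. Let $U^0$ be the unit group of its maximal order, and $U^k=1+\mathfrak P^k$ for $k\geq1$. The conductor exponent of $\pi_v$ is the least $c\ge1$ such that $\sigma_v$ is trivial on $U^{c-1}$.

**(B)** [GJ] For a twist of the Steinberg representation, $L(1,\pi_v,\mathrm{Ad})=(1-q^{-2})^{-1}$. For a supercuspidal representation fixed by the unramified quadratic twist, it is $(1+q^{-1})^{-1}$, and the conductor exponent is even. For all other supercuspidal representations it is $1$.

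The remaining inputs are the Weil representation, the binary Siegel–Weil formula and Rankin's formula for the Petersson norm. They are stated where they are used.

## 2. Reduction to the level of $\pi$

Put $G'=B^\times/F^\times$ and $T=K^\times/F^\times$, viewed as algebraic groups. Write $[H]=H(F)\backslash H(\mathbb A)$ for any group $H$. Let $U$ be the image of $\hat{\mathcal O}^\times B_\infty^\times$ in $G'(\mathbb A)$.

Since $h_F=1$, we have $\mathrm{Cl}(\mathcal O)=[G']/U$, and each $\chi$ is a character of $[T]$. On the space $M(\mathcal O)$ of functions on $\mathrm{Cl}(\mathcal O)$, put

$$(\varphi,\varphi')=\sum_i\frac{\varphi(x_i)\overline{\varphi'(x_i)}}{w_i},\qquad P_\chi(\varphi)=\sum_{t\in\mathrm{Cl}(K)}\varphi(t)\overline{\chi(t)}.$$

The inner product is the integral over $[G']$ for the measure with $\operatorname{vol}U=1$. Let $J_{\mathcal O}(\pi,\chi)$ be the sum of $|P_\chi(\varphi)|^2$ over an orthonormal basis of $\sigma^U$. This is the squared norm of the functional $P_\chi$ on $\sigma^U$.

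**Proposition 2.** *If $\pi\in\mathcal F(\mathfrak N;\chi)$ has conductor exactly $\mathfrak N$, then*

$$J_{\mathcal O}(\pi,\chi)=\frac{C(K;\mathfrak N)}{\mathrm N(\mathfrak N)}\,\mathcal L(\pi,\chi).$$

We prove this in §§3–4. It is convenient to write the constant as

$$\frac{C(K;\mathfrak N)}{\mathrm N(\mathfrak N)}=\frac{u_K^2\sqrt{D_K}}{2D_F^2}\prod_{v\mid\mathfrak N}\kappa_v,\qquad
\kappa_v=\begin{cases}q^{-r}&K_v\text{ split or inert},\\ 2/q&K_v\text{ ramified},\ r=1,\\ 2/(q(q+1))&K_v\text{ ramified},\ r=2.\end{cases}\tag{3}$$

### Proof of Theorem 1 from Proposition 2

**Step 1: Parseval.** Let $\varphi$ run over an orthonormal eigenbasis of $M(\mathcal O)$. Orthogonality of characters and the spectral expansion of $T_{\mathfrak m}$ give

$$\sum_\chi|P_\chi(\varphi)|^2=h_K\sum_ih_i|\varphi(x_i)|^2,\qquad \sum_\varphi\lambda_{\mathfrak m}(\varphi)|\varphi(x_i)|^2=w_ia_{ii}(\mathfrak m).$$

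The noncuspidal basis vectors are $m(\mathcal O)^{-1/2}\mu\circ\nu$, for the characters $\mu$ of $\mathrm{Cl}^+$. Their eigenvalues are $\mu(\mathfrak m)\deg T_{\mathfrak m}$. Subtracting their contribution gives

$$\sum_\chi\sum_\pi\lambda_{\mathfrak m}(\pi)J_{\mathcal O}(\pi,\chi)=h_K\Big(\sum_iw_ih_ia_{ii}(\mathfrak m)-\delta^+(\mathfrak m)\deg T_{\mathfrak m}\frac{h_K|\mathrm{Cl}^+|}{m(\mathcal O)}\Big).\tag{4}$$

**Step 2: only $\pi\in\mathcal F(\mathfrak N;\chi)$ contribute.** Suppose $J_{\mathcal O}(\pi,\chi)\ne0$. Then integration against $\bar\chi$ over $[T]$ is a nonzero element of $\operatorname{Hom}_{\mathbb A_K^\times}(\sigma,\chi)$. Also $\sigma^U\ne0$. Hence $\pi$ has weight 2, and its conductor exponent $c$ is at most $r$ wherever $B_v$ is split.

Let $B_v$ be division. Then $\mathcal O_v^\times=\mathfrak o_{K,v}^\times U^{r-1}$. Each $U^k$ is normal, so it acts trivially on $\sigma_v$ once it fixes a nonzero vector. By (A),

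$$\sigma_v^{\mathcal O_v^\times}=\sigma_v^{\mathfrak o_{K,v}^\times}\ \text{ if }c\le r,\qquad \sigma_v^{\mathcal O_v^\times}=0\ \text{ if }c>r.\tag{5}$$

If $K_v$ is unramified, then $\mathfrak P^{2k}=\varpi^k\mathfrak o_{K,v}+\mathfrak P^{2k+1}$, so $U^{2k}\subset\mathfrak o_{K,v}^\times U^{2k+1}$. This excludes $c=2k+2$. If $K_v$ is ramified and $v\mid\mathfrak N_1$, then $c=r=1$. Thus $\pi\in\mathcal F(\mathfrak N;\chi)$.

**Step 3: oldforms.** Let $\pi\in\mathcal F(\mathfrak N;\chi)$. Replacing each $r$ by $c$ gives an order $\mathcal O_\pi\supset\mathcal O$ to which Proposition 2 applies. We compare $J_{\mathcal O}$ with $J_{\mathcal O_\pi}$ place by place. In passing from $\mathcal O_\pi$ to $\mathcal O$, the inner product is multiplied by the index of the unit groups.

At a division place the space of fixed vectors does not change, by (5). The index is $q^{r-c}$ if $K_v$ is unramified, and $q+1$ if $(r,c)=(2,1)$. So $J$ changes exactly as $\kappa_v$ does.

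Now let $v\mid\mathfrak M$ with $\pi_v$ unramified. The index is $q+1$. Identifying $K_v$ with the diagonal matrices, we see that $\mathcal O_v=\mathcal O_{\pi,v}\cap t\mathcal O_{\pi,v}t^{-1}$, where $t\in K_v^\times$ generates a prime above $\mathfrak p$.

If $e$ is a spherical unit vector, then $e,te$ form a basis of $\sigma_v^{\mathcal O_v^\times}$. Their inner product is $\rho=\lambda_{\mathfrak p}/(q+1)$. The period over $[T]$ satisfies $P_\chi(t\varphi)=zP_\chi(\varphi)$, where $z=\chi(t)$. So $J$ is multiplied by

$$\frac1{q+1}\begin{pmatrix}1&z\end{pmatrix}\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix}^{-1}\begin{pmatrix}1\\ \bar z\end{pmatrix}=\frac{2-2\rho\operatorname{Re}z}{(q+1)(1-\rho^2)}=\kappa_v\Lambda_v.$$

For several such places, both the Gram matrix and the vector of periods are tensor products, so these factors multiply. Hence

$$J_{\mathcal O}(\pi,\chi)=\frac{C(K;\mathfrak N)}{\mathrm N(\mathfrak N)}\Lambda(\pi,\chi)\mathcal L(\pi,\chi).$$

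Substituting in (4) proves the theorem. ∎

The same unit indices, together with Eichler's mass formula for a maximal order, give the closed form used in [M]:

$$m(\mathcal O)=2^{1-d}|\zeta_{\rm fin}(-1)|\,\mathrm N(\mathfrak N)\prod_{v\mid\mathfrak N_1\mathfrak N_2}(1-q^{-1})\prod_{v\mid\mathfrak N_2\mathfrak M}(1+q^{-1}).$$

## 3. A theta series paired with a newform

Throughout §§3–4, $\pi\in\mathcal F(\mathfrak N;\chi)$ has conductor $\mathfrak N$.

### 3.1. Normalizations

Let $G=\mathrm{PGL}_2$, with upper triangular subgroup $P$ and unipotent radical $N$. Put

$$n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Let $\mathbf K$ be the standard maximal compact subgroup of $G(\mathbb A)$. For $g=n(b)a(y)k$, put $H(g)=|y|$ and $dg=|y|^{-1}db\,d^\times y\,dk$.

The groups $\mathbb A/F$, $\mathfrak o_v^\times$ and $\mathbf K_v$ have volume 1, and $d^\times y=dy/|y|$ at real places. Give volume 1 to the image of $\mathfrak o_{K,v}^\times$ in $T_v$ at finite places, and to $T_v$ at real places. Then $\operatorname{vol}[T]=h_K/u_K$.

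The different of $F$ is principal. So there is a character $\psi$ of $\mathbb A/F$ with conductor $\mathfrak o_v$ at every finite place. At real places $\psi_v(x)=e^{2\boldsymbol\pi ic_vx}$, with $\prod|c_v|=D_F^{-1}$.

A holomorphic form of weight 2 and level $\mathfrak N$ has Fourier coefficients $A(\mathfrak a)$, indexed by integral ideals. They are defined by writing its $\psi$-Whittaker function at $a(y)$ as

$$|y|\,A(y\mathfrak o)\prod_{v\mid\infty}e^{-2\boldsymbol\pi c_vy_v}\mathbf 1_{c_vy_v>0}.$$

Let $f$ be the newform of $\pi$, with coefficients $\lambda_{\mathfrak a}$ and Whittaker function $W=\prod W_v$, factored as in this formula. The norm $\|W_v\|^2=\int|W_v(a(y))|^2d^\times y$ is $G_v$-invariant. Rankin's formula is

$$\langle f,f\rangle:=\int_{[G]}|f|^2=2\sqrt{D_F}\,L(1,\pi,\mathrm{Ad})\prod_{v\mid\mathfrak N\infty}\frac{\zeta_v(2)\,\|W_v\|^2}{\zeta_v(1)L(1,\pi_v,\mathrm{Ad})}.\tag{6}$$

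It comes from unfolding $|f|^2$ against $\sum_{P(F)\backslash G(F)}H(\gamma g)^s$, whose residue at $s=1$ is $\operatorname{Res}_{s=1}\zeta(s)/(2\sqrt{D_F}\,\zeta(2))$. See [CST, §2A] for the same formula in Tamagawa measure.

### 3.2. The theta series

We use the Weil representation in Waldspurger's form [YZZ, §2.1], with trivial central character. Let $\mathcal S_v$ be the space of functions $\Phi(x,u)$ on $B_v\times F_v^\times$ that are Schwartz in $x$ and satisfy $\Phi(\alpha x,\alpha^{-2}u)=\Phi(x,u)$ for $\alpha\in F_v^\times$. The group $G_v$ acts by

$$n(b)\Phi(x,u)=\psi(bu\nu(x))\Phi(x,u),\qquad a(y)\Phi(x,u)=|y|\Phi(x,yu),\qquad w\Phi=\pm\hat\Phi.$$

Here $\hat\Phi(\cdot,u)$ is the self-dual Fourier transform for the pairing $\psi(u\operatorname{tr}(x\bar x'))$. The sign is $-$ exactly when $B_v$ is division. Thus $\mathrm{SL}_2$ acts, for each $u$, by the usual Weil representation of $(B_v,u\nu)$. The action of $G_v$ commutes with right translation by $G'_v$, given by $R(h)\Phi(x,u)=\Phi(xh,u/\nu(h))$.

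For adelic $\Phi$, Poisson summation shows that

$$\theta(g;h,h')=\frac12\sum_{u\in F^\times/F^{\times2}}\sum_{x\in B}(g\Phi)\big(h^{-1}xh',\,u\nu(h)/\nu(h')\big)$$

is a function on $[G]\times[G']\times[G']$. Only finitely many $u$ contribute. Put

$$\Phi_g(x)=(g\Phi)(x,\nu(x)^{-1}),$$

which is a function on $G'$. The $\psi$-Whittaker function of $\theta$ consists of the terms with $u\nu(x)=1$, so it equals

$$\sum_{\gamma\in G'(F)}\Phi_g(h^{-1}\gamma h').\tag{7}$$

We now fix $\Phi=\prod\Phi_v$.

* At a real place, $\Phi_v(x,u)=e^{-2\boldsymbol\pi c_vu\nu(x)}\mathbf 1_{c_vu>0}$. This Gaussian has weight 2.
* At a finite place, $\Phi_v(\cdot,u)=\mathbf 1_{\mathcal O_v}$ if $u$ is a unit, and $\Phi_v(\cdot,u)=0$ if $u$ has odd valuation.

At a finite place, the dual lattice of $\mathcal O_v$ has norms in $\mathfrak p^{-r}$. So $\Phi_v$ is fixed by $wn(\mathfrak p^r)w^{-1}$, and hence by $K_0(\mathfrak p^r)$. Directly from the definitions,

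$$\Phi_{v,a(y)}=|y|\cdot\text{the indicator function of the image of }\{x\in\mathcal O_v:\nu(x)\in y\mathfrak o_v^\times\}.\tag{8}$$

By (7) and (8), $\theta(\cdot\,;x_i,x_j)$ is a holomorphic form of weight 2 and level $\mathfrak N$, with Fourier coefficients $w_ja_{ij}(\mathfrak a)$ for $\mathfrak a$ prime to $\mathfrak N$. This is Eichler's theta series. Put

$$\Theta(g)=\sum_{t',t\in\mathrm{Cl}(K)}\chi(t)\,\theta(g;t',t't).$$

### 3.3. First evaluation

**Lemma 3.** $\langle\Theta,f\rangle=J_{\mathcal O}(\pi,\chi)\,\langle f,f\rangle$.

*Proof.* Define $\xi\in M(\mathcal O)$ by $P_\chi(\varphi)=(\varphi,\xi)$. Then the Fourier coefficients of $\Theta$ are $(T_{\mathfrak a}\xi,\xi)$ for $\mathfrak a$ prime to $\mathfrak N$.

These $T_{\mathfrak a}$ span the Hecke algebra away from $\mathfrak N$. It acts semisimply on two finite-dimensional spaces: $M(\mathcal O)$, and the Hilbert modular forms of weight 2 and level $\mathfrak N$. Choose an element $E=\sum b_{\mathfrak a}T_{\mathfrak a}$ that acts on both as the projection to the eigenspace of $\pi$. By strong multiplicity one, and because $f$ is new, these eigenspaces are $\sigma^U$ and $\mathbb Cf$.

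Thus $E\Theta$ is a multiple of $f$. The multiple is its first Fourier coefficient, which is

$$\sum b_{\mathfrak a}(T_{\mathfrak a}\xi,\xi)=(E\xi,\xi)=J_{\mathcal O}(\pi,\chi).$$

Finally $\langle\Theta,f\rangle=\langle E\Theta,f\rangle$, since the $T_{\mathfrak a}$ are self-adjoint. ∎

### 3.4. Second evaluation

Define

$$\Psi_v(g)=\int_{T_v}\Phi_{v,g}(t)\chi_v(t)\,dt,\qquad Z_v(s)=\int_{N_v\backslash G_v}\Psi_v(g)\overline{W_v(g)}H(g)^s\,dg.$$

**Lemma 4.** *The product $Z(s)=\prod_vZ_v(s)$, defined for large $\operatorname{Re}s$, continues meromorphically, and $\langle\Theta,f\rangle=\frac12h_Ku_KZ(0)$.*

*Proof.* We use the binary Siegel–Weil formula [YZZ, §2.1], the adelic form of Hecke's identity between genus theta series and weight one Eisenstein series. Let $V$ be an anisotropic binary quadratic space over $F$. Let $\phi$ be a Schwartz function on $V(\mathbb A)$, finite under the maximal compact subgroup, and let $g\in\mathrm{SL}_2(\mathbb A)$. The series

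$$\sum_{\gamma\in P(F)\backslash G(F)}H(\gamma g)^s(\gamma g\phi)(0),$$

with representatives $\gamma\in\mathrm{SL}_2(F)$, continues meromorphically and is holomorphic at $s=0$. Its value there is twice the average of $\sum_{x\in V}(g\phi)(h^{-1}x)$ over $h\in[\mathrm{SO}(V)]$.

For a $\mathbf K$-finite $\Phi'$, put

$$\theta_K(g,\Phi')=\frac12\sum_u\sum_{x\in K}(g\Phi')(x,u),\qquad I(g,s,\Phi')=\sum_{\gamma\in P(F)\backslash G(F)}H(\gamma g)^s\theta_K(\gamma g,\Phi').$$

We claim that

$$I(g,0,\Phi')=\frac2{\operatorname{vol}[T]}\int_{[T]}\theta_{\Phi'}(g;t',t')\,dt'.\tag{9}$$

Since $h_F=1$, we have $G(\mathbb A)=G(F)\,\mathrm{SL}_2(\mathbb A)\,\mathbf K$. Absorbing the last factor into $\Phi'$, we may assume $g\in\mathrm{SL}_2(\mathbb A)$, and then treat each $u$ separately.

Write $B=K\oplus Kj$, an orthogonal sum. By linearity we may assume $\Phi'(\cdot,u)=\phi_1\otimes\phi_2$. Conjugation by $T$ fixes $K$, and it identifies $T$ with $\mathrm{SO}(Kj)$ by Hilbert's Theorem 90. The theta series of $\phi_1$ is $\mathrm{SL}_2(F)$-invariant, so it factors out of both sides of (9). What remains is the Siegel–Weil formula for $\phi_2$. This proves (9).

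Write the two sums defining $\Theta$ as $u_K^2$ times integrals over $[T]$. Then (9) gives

$$\Theta(g)=\tfrac12h_Ku_K\int_{[T]}\chi(t)\,I(g,0,R(t)\Phi)\,dt.$$

For large $\operatorname{Re}s$, unfold the sum over $\gamma$ and then the expansion $f(g)=\sum_{\alpha\in F^\times}W(a(\alpha)g)$. The Whittaker function of $\theta_K$ is computed as in (7), and we get

$$\langle I(\cdot,s,R(t)\Phi),f\rangle=\int_{N(\mathbb A)\backslash G(\mathbb A)}H(g)^s\,\overline{W(g)}\sum_{\gamma\in T(F)}\Phi_g(\gamma t)\,dg.$$

Integrating against $\chi(t)$ over $[T]$ gives $Z(s)$. Since $f$ decays rapidly and $[T]$ is compact, the identity continues to $s=0$. ∎

## 4. The local integrals

We drop the subscript $v$ from $W,\Psi,\Phi,Z,\mathcal O,\mathfrak o_K$. Let $\mathcal L_v$ be the local factor of $\mathcal L(\pi,\chi)$, and put

$$\beta_v=\frac{Z(0)}{\|W\|^2}\cdot\frac{\zeta_v(1)L(1,\eta_v)}{\zeta_v(2)\,\mathcal L_v}.$$

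For $v\mid\mathfrak N\infty$, both $W(a(y)k)$ and $\Psi(a(y)k)$ are $O(|y|^{1-\varepsilon})$ near $y=0$, and both decay rapidly at infinity. So $Z(s)$ converges and is holomorphic near $s=0$.

**Lemma 5.**

1. *If $v\nmid\mathfrak N\infty$, then $Z(s)=L(s+\frac12,\pi_{K,v}\otimes\chi_v)/L(2s+1,\eta_v)$.*
2. *If $v\mid\mathfrak N$, then $\beta_v=\kappa_v$.*
3. *If $v$ is real, then $\beta_v=2|c_v|$.*

This lemma completes the proof of Proposition 2. Indeed, Lemmas 3–5 together with (6) and (2) give

$$J_{\mathcal O}(\pi,\chi)=\frac{h_Ku_K\,\mathcal L(\pi,\chi)}{4\sqrt{D_F}\,L(1,\eta)}\prod_{v\mid\mathfrak N\infty}\beta_v=\frac{u_K^2\sqrt{D_K}}{2^{d+1}D_F}\cdot\frac{2^d}{D_F}\prod_{v\mid\mathfrak N}\kappa_v\cdot\mathcal L(\pi,\chi),$$

and the constant on the right is (3).

*Proof of Lemma 5.* At a finite place, (8) and $\mathcal O\cap K_v=\mathfrak o_K$ give

$$D(s):=\int_{F_v^\times}\Psi(a(y))\overline{W(a(y))}|y|^{s-1}d^\times y=\sum_{\mathfrak b\subset\mathfrak o_K}\chi_v(\mathfrak b)\,\lambda_{\nu(\mathfrak b)}\,|\nu(\mathfrak b)|^{1+s},\tag{10}$$

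where $\mathfrak b$ runs over the invertible integral ideals.

**Finite places not dividing $\mathfrak N$.** Both $\Psi$ and $W$ are $\mathbf K_v$-invariant, so $Z=D$. Recall Rankin's identity: if $\sum A_nX^n=\prod_{i=1}^2(1-\alpha_iX)^{-1}$ and $\sum A'_nX^n=\prod_{j=1}^2(1-\gamma_jX)^{-1}$, then

$$\sum A_nA'_nX^n=\frac{1-\alpha_1\alpha_2\gamma_1\gamma_2X^2}{\prod_{i,j}(1-\alpha_i\gamma_jX)}.$$

Apply it to (10) with $A_n=\lambda_{\mathfrak p^n}$ and $X=q^{-1-s}$. Here $\alpha_1\alpha_2=q$. The product $\gamma_1\gamma_2$ is $1$, $-1$ or $0$ according as $K_v$ is split, inert or ramified. This proves part 1.

**Places dividing $\mathfrak N$ that are split or inert in $K$.** Here $\mathcal O=\mathfrak o_K\oplus\mathfrak o_Kj$ is an orthogonal sum, with $\nu(j)$ of valuation $r$.

The double cosets $P(\mathfrak o_v)\backslash\mathbf K_v/K_0(\mathfrak p^r)$ are represented by $k_i=wn(-\varpi^i)w^{-1}$ for $0\le i\le r$. The index $i$ is the valuation of the lower left entry, truncated at $r$. Each $k_i$ fixes $\mathbf 1_{\mathfrak o_K}$, because $\mathfrak o_K$ is self-dual. Therefore $\Psi(a(y)k)=b(k)\Psi(a(y))$, where $b$ takes on the $i$-th double coset the value

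$$b_i=(k_i\mathbf 1_{\mathfrak o_Kj})(0)=\int_{\mathfrak o_K}\psi(\varpi^{i-r}\nu(x))\,dx\qquad(\operatorname{vol}\mathfrak o_K=1).$$

Unit factors have been absorbed here, using $\nu(\mathfrak o_K^\times)=\mathfrak o_v^\times$. Clearly $b_r=1$, and summing over $\mathfrak o_K/\varpi\mathfrak o_K$ gives $b_{r-1}=\eta_v(\varpi)/q$.

It follows that $b-(1-\eta_v(\varpi)/q)\mathbf 1_{K_0(\mathfrak p^r)}$ is right invariant under $K_0(\mathfrak p^{r-1})$. This difference contributes nothing to $Z$, because $W$ is new. Hence

$$Z(0)=\frac{D(0)}{L(1,\eta_v)\,q^r(1+q^{-1})}.$$

Now $\lambda_{\mathfrak p^n}=\lambda_{\mathfrak p}^n$. If $r=1$, then $\pi_v$ is an unramified twist of the Steinberg representation and $\lambda_{\mathfrak p}=\pm1$. If $r>1$, then $\pi_v$ is supercuspidal of odd conductor exponent and $\lambda_{\mathfrak p}=0$. In both cases (10) gives $D(0)=L(\frac12,\pi_{K,v}\otimes\chi_v)$, and (B) gives $\|W\|^2=L(1,\pi_v,\mathrm{Ad})$. Since $\zeta_v(1)/\zeta_v(2)=1+q^{-1}$, we get $\beta_v=q^{-r}$.

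**Places dividing $\mathfrak N$ that are ramified in $K$.** Here $U_v$ is normal in $G'_v$, and $\sigma_v$ factors through $\Delta=G'_v/U_v$ by (A). If $r=1$, then $|\Delta|=2$. If $r=2$, then $\mathcal O^\times=\mathfrak o_v^\times U^1$, and

$$\Delta=(\mathbb F_{q^2}^\times/\mathbb F_q^\times)\rtimes\langle\varpi_K\rangle$$

is dihedral of order $2(q+1)$. In both cases the image of $T_v$ is $\{1,\varpi_K\}$.

So $\sigma_v$ has dimension 1 or 2. It contains $\chi_v$ exactly once. In dimension 1 this is our hypothesis on $\pi$. In dimension 2 it holds because a reflection has eigenvalues $1$ and $-1$.

*The local factor is $\mathcal L_v=1+q^{-1}$.* In dimension 1, $\pi_{K,v}\otimes\chi_v$ is the Steinberg representation, with central factor $(1-q^{-1})^{-1}$. In dimension 2, $\pi_v$ is supercuspidal, the central factor is $1$, and $\sigma_v$ is fixed by the unramified quadratic twist. In both cases (B) gives the claim. As $L(1,\eta_v)=1$, it follows that $\beta_v=Z(0)/\|W\|^2$.

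Next decompose $\Phi=\sum_\tau\Phi^\tau$ into isotypic parts under right translation by $G'_v$. As a representation of $G_v$, the $\tau$-isotypic part of $\mathcal S_v$ is a sum of copies of the transfer of $\tau$. This is how the local correspondence is constructed in [JL, Theorem 4.2]; restriction to $u=1$ gives the model used there.

Thus $\Psi=\sum\Psi^\tau$, where each $\Psi^\tau$ lies in the Whittaker model of the transfer of $\tau$. These models are square integrable on $N_v\backslash G_v$, and distinct ones are orthogonal.

The function $\Psi^{\sigma_v}$ is $K_0(\mathfrak p^r)$-invariant, so it equals $\Psi^{\sigma_v}(1)W$. By (8), $\Phi_1=\mathbf 1_{U_v}$, whose $\sigma_v$-part is $|\Delta|^{-1}\dim\sigma_v\cdot\operatorname{tr}\sigma_v$. Since $\operatorname{vol}T_v=2$, we obtain

$$Z(0)=\frac{2\dim\sigma_v}{|\Delta|}\int_{N_v\backslash G_v}|W|^2.$$

We will show that

$$\int_{N_v\backslash G_v}|W|^2=\frac{2}{q\dim\sigma_v}\,\|W\|^2.\tag{11}$$

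This gives $\beta_v=4/(q|\Delta|)=\kappa_v$, as required. Both sides of (11) are invariant Hermitian forms on the Whittaker model, so it suffices to check it on one nonzero vector.

*Dimension 1.* Twisting changes neither side. So we may take the newvector $W'$ of the Steinberg representation. It satisfies $W'(a(y))=|y|\mathbf 1_{\mathfrak o_v}(y)$, and the Atkin–Lehner involution gives $|W'(a(y)w)|=|W'(a(\varpi y))|$. The two Iwahori double cosets in $\mathbf K_v$ have volumes $1/(q+1)$ and $q/(q+1)$, so they contribute equally. Hence

$$\int|W'|^2=\frac2{(q+1)(1-q^{-1})}=\frac2q\cdot\frac1{1-q^{-2}}=\frac2q\|W'\|^2.$$

*Dimension 2.* The lattices

$$L_u=\{x:u\nu(x)\in\mathfrak o_v\},\qquad L_u^\#=\{x:u\nu(x)\in\mathfrak p^{-1}\}$$

are dual for the pairing attached to $u$. Let $Y\subset\mathcal S_v$ consist of the $\sigma_v$-isotypic functions that, for each $u$, are supported on $L_u^\#$ and periodic under $L_u$. This space is stable under $n(\mathfrak o_v)$, $a(\mathfrak o_v^\times)$ and $w$, hence under $\mathbf K_v$. It contains $a(\varpi)\Phi^{\sigma_v}$, because $\mathcal O\supset\mathfrak P$.

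Every element of $Y$ vanishes at $x=0$, since $\sigma_v$ has no nonzero vector fixed by the norm one group. By periodicity it vanishes on $L_u$. So the vector $W'=a(\varpi)W$ satisfies $W'(a(y)k)=0$ for all $k\in\mathbf K_v$, unless $|y|=q$. Therefore

$$\int|W'|^2=q^{-1}\int_{\mathbf K_v}\|kW'\|^2\,dk=q^{-1}\|W'\|^2.$$

This proves (11), and with it part 2.

**Real places.** Both $\Psi$ and $W$ have weight 2, and both equal $|y|e^{-2\boldsymbol\pi c_vy}\mathbf 1_{c_vy>0}$ at $a(y)$. Hence $Z(0)=(4\boldsymbol\pi|c_v|)^{-1}$ and $\|W\|^2=(4\boldsymbol\pi|c_v|)^{-2}$. Also $\zeta_v(1)=1$ and $\zeta_v(2)=L(1,\eta_v)$, while

$$\mathcal L_v=\frac{\Gamma_{\mathbb C}(1)^2}{\Gamma_{\mathbb R}(2)\Gamma_{\mathbb C}(2)}=2\boldsymbol\pi.$$

So $\beta_v=2|c_v|$. ∎

The proof of Theorem 1 is now complete.

## 5. Comparison with the statements in [M]

**The oldform weight.** In place of (1), formula (5.4) of [M] has

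$$\Lambda_v^{\rm pr}=\frac{1+(1-q^{-1})/\mathcal L_v}{1+q^{-1}}=\Lambda_v-\frac{4q^2(\operatorname{Im}z)^2}{(q+1)\big((q+1)^2-\lambda_{\mathfrak p}^2\big)}.$$

The difference arises in the last step of [M, Lemma 5.3]. There $1-z\lambda_{\mathfrak p}/q+1/q$ is treated as the Euler polynomial $1-z\lambda_{\mathfrak p}/q+z^2/q$. The numerical checks in [M] all have $h_K\le2$, so $z^2=1$ in each of them.

To see that the correction is necessary, take $F=\mathbb Q$, $K=\mathbb Q(\sqrt{-23})$ and $(N_1,N_2,M)=(11,1,2)$. Then $h_K=3$, and the primes above 2 represent the two nontrivial classes. The only representation in the sum has conductor 11.

For a maximal order of discriminant 11 one has

$$(w_1,w_2)=(2,3),\qquad (a_{ij}(2))=\begin{pmatrix}1&2\\3&0\end{pmatrix}.$$

The cusp form is $\varphi=(2,-3)$, with $(\varphi,\varphi)=5$ and $\lambda_2=-2$. Multiplication by the two primes above 2 shows that $a_{ii}(2)\ge h_i-1$, which forces $(h_1,h_2)=(2,1)$. So at level 11 the three values of $J$ are $\frac15,5,5$.

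For trivial $\chi$, both weights equal $4$. For the two cubic characters, $\Lambda_2=\frac85$ and $\Lambda_2^{\rm pr}=\frac45$. By Proposition 2, the left side of Theorem 1 at level 22, divided by 22, is $\frac{42}5$ with our weight and $\frac{22}5$ with the printed one.

Since $m(\mathcal O)=\frac52$, the right side divided by 22 lies in $3\mathbb Z-\frac{18}5$. This set contains $\frac{42}5$ but not $\frac{22}5$.

**The classical form.** Let $F=\mathbb Q$, and let $f$ have level $N_f$. Its classical Petersson norm is $(f,f)=[\mathrm{SL}_2(\mathbb Z):\Gamma_0(N_f)]\,\langle f,f\rangle$. So (6) and (B) give

$$\mathcal L(\pi,\chi)=\frac{N_f}{4\boldsymbol\pi^2}\,\frac{L_{\rm fin}(\frac12,f,\chi)}{(f,f)}\prod_{p^2\parallel N_f}L(1,\pi_p,\mathrm{Ad})^{-1}.$$

The last product is the weight $\Lambda_{N_2}(f)$ of [M]. Also $\mathrm{Cl}^+=\hat{\mathbb Z}^\times/\nu(\hat{\mathcal O}^\times)$ has order $2^{\#\{p\mid N_2,\ p\text{ odd}\}}$. Substituting in Theorem 1 gives [M, Theorem 1.3], with the family and the hypothesis on $m$ of the general theorem from which it is derived there.

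The wording of that specialization omits the condition $(m,M)=1$, which [M, Theorem 5.5] imposes. The condition is needed. In the example above with $m=2$, we have $\deg T_2=5$, so the right side divided by 22 is an integer. The left side divided by 22 is $-\frac{84}5$, or $-\frac{44}5$ with the printed weight.

## References

[BH] C. Bushnell and G. Henniart, *The local Langlands conjecture for GL(2)*, Grundlehren Math. Wiss. 335, Springer, 2006.

[C] W. Casselman, On some results of Atkin and Lehner, *Math. Ann.* 201 (1973).

[CST] L. Cai, J. Shu and Y. Tian, Explicit Gross–Zagier and Waldspurger formulae, *Algebra Number Theory* 8 (2014), 2523–2572.

[FMP] D. File, K. Martin and A. Pitale, Test vectors and central $L$-values for GL(2), *Algebra Number Theory* 11 (2017).

[FW] B. Feigon and D. Whitehouse, Averages of central $L$-values of Hilbert modular forms with an application to subconvexity, *Duke Math. J.* 149 (2009).

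[G] B. Gross, Heights and the special values of $L$-series, in *Number theory (Montreal, 1985)*, CMS Conf. Proc. 7, 1987.

[GJ] S. Gelbart and H. Jacquet, A relation between automorphic representations of GL(2) and GL(3), *Ann. Sci. École Norm. Sup.* 11 (1978).

[JL] H. Jacquet and R. Langlands, *Automorphic forms on GL(2)*, Lecture Notes in Math. 114, Springer, 1970.

[M] K. Martin, Exact double averages of twisted $L$-values, arXiv:2006.04914. Statements and numbering refer to the arXiv text.

[M2] K. Martin, The basis problem revisited, *Trans. Amer. Math. Soc.* 373 (2020); arXiv:1804.04234.

[MR] P. Michel and D. Ramakrishnan, Consequences of the Gross–Zagier formulae: stability of average $L$-values, subconvexity, and non-vanishing mod $p$, in *Number theory, analysis and geometry*, Springer, 2012.

[MW] K. Martin and D. Whitehouse, Central $L$-values and toric periods for GL(2), *Int. Math. Res. Not.* (2009).

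[P] A. Popa, Central values of Rankin $L$-series over real quadratic fields, *Compos. Math.* 142 (2006), 811–866.

[W] J.-L. Waldspurger, Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de symétrie, *Compositio Math.* 54 (1985).

[X] H. Xue, Central values of $L$-functions over CM fields, arXiv:math/0511274.

[YZZ] X. Yuan, S.-W. Zhang and W. Zhang, *The Gross–Zagier formula on Shimura curves*, Ann. of Math. Studies 184, Princeton, 2013.
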